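\documentclass[review]{elsarticle}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{frontmatter}

\title{Flipping Edge-Labelled Triangulations without Sorting or Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bose, Lubiw, Pathak, and Verdonschot proved that the flip graph of edge-labelled triangulations has diameter $\Theta(n\log n)$, both for convex polygons and for combinatorial triangulations with $n$ vertices. We give a short, self-contained proof of this theorem. For the upper bounds we pass through a balanced triangulation, where any two labels can be exchanged with $O(\log n)$ flips. For the lower bounds we group the flips of a sequence into rounds, which encodes its outcome with one bit per label and five bits per flip.
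\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

A \emph{flip} in a triangulation deletes an edge and inserts the other diagonal of the quadrilateral that this opens up. We consider two settings. In a triangulation of a convex polygon, any diagonal may be flipped. In a \emph{combinatorial triangulation}, which is a simple graph embedded in the sphere with triangular faces, an edge may be flipped unless the result would have two parallel edges.

A triangulation is \emph{edge-labelled} if the labels $1,\ldots,N$ are distributed over its edges, one to each, and a flip hands the label of the deleted edge to the inserted one. In a convex polygon with $n$ vertices only the diagonals are labelled, so $N=n-3$. In a combinatorial triangulation all $N=3n-6$ edges are labelled, and we identify triangulations that are isomorphic by a label-preserving map. (Our proofs work whether or not such a map may reverse the orientation.) The \emph{flip graph} joins two edge-labelled triangulations when one flip turns the first into the second.

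The main theorem of Bose, Lubiw, Pathak, and Verdonschot~\cite{BLPV} states that in both settings this graph is connected and has diameter $\Theta(n\log n)$. For convex polygons, they flip to a fan, show how to reverse a subsequence of its labels at linear cost, and use these reversals to simulate quicksort. For combinatorial triangulations, they flip to a double wheel, and alternate this sorting routine with a seven-flip exchange to move three groups of labels into place. Their lower bounds translate flips into two graph grammars on tagged dual graphs and then invoke a counting theorem of Sleator, Tarjan, and Thurston~\cite{STT92}.

In this paper we prove all four bounds directly. The need for a sorting algorithm comes from the choice of canonical triangulation: the diagonals of a fan form a long path. We use a balanced triangulation instead. Two labels on a common face can be exchanged with $O(1)$ flips, so in a balanced triangulation any two labels can be exchanged with $O(\log n)$ flips, and $N$ exchanges produce any labelling. This argument serves both settings. The two lower bounds also have a common proof, a count of bit strings that needs neither dual graphs nor grammars.

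Section~\ref{sec:convex} treats convex polygons (Theorems~\ref{thm:convex-ub} and~\ref{thm:convex-lb}), and Section~\ref{sec:comb} treats combinatorial triangulations (Theorems~\ref{thm:comb-ub} and~\ref{thm:comb-lb}). No earlier result is used without proof, not even the linear bounds for unlabelled triangulations.

\section{Background}
\label{sec:background}

Without labels, the flip graph has linear diameter for convex polygons~\cite{STT88} and for combinatorial triangulations~\cite{STT92,Komuro}; see Bose and Verdonschot~\cite{BV} for the history of the latter. The argument of Komuro~\cite{Komuro} is short enough that we include a version of it as Lemma~\ref{lem:dominant}.

With labels, connectivity for convex polygons was also proved by Araujo-Pardo et al.~\cite{AHOS}. The five flips that exchange the diagonals of a pentagon (Lemma~\ref{lem:pentagon}) are well known, and appear in~\cite{BLPV} and in the work of Espinas et al.~\cite{ECG}. Lubiw, Mas\'arov\'a, and Wagner~\cite{LMW} settled the Orbit Conjecture of~\cite{BLPV} for point sets, with a bound of $O(n^7)$ flips. They write a permutation as a product of transpositions, and realize each by flipping to a pentagon, exchanging its diagonals, and flipping back. We use the same scheme. Moving labels along paths by adjacent exchanges (Lemma~\ref{lem:routing}) is a standard step in token swapping~\cite{Yamanaka}, and the way we clear a pentagon in Lemma~\ref{lem:swap} resembles the removal of separating triangles by Mori et al.~\cite{MNO}. Our contribution to the upper bounds is to apply these tools in a balanced triangulation, which we have not seen done before.

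The principle behind the lower bounds is due to Sleator, Tarjan, and Thurston~\cite{STT92}: since independent flips commute, the outcome of a flip sequence has a short description. Rafi and Tao~\cite{RT} applied this principle to surfaces, and Kanj et al.~\cite{KSX} used the dependencies between flips to compute flip distances. Our description groups the flips into rounds, as in the normal form of Cartier and Foata~\cite{CF} for partially commuting letters. We claim only the direct proof here, and not the principle.

\section{Convex polygons}
\label{sec:convex}

To \emph{swap} two edges is to perform a flip sequence that restores the triangulation, exchanges the labels of these two edges, and leaves every other label where it was. The first two lemmas hold in both settings.

\begin{lemma}
\label{lem:pentagon}
Let $vab$, $vbc$, $vcd$ be faces on five distinct vertices. If none of $ac$, $ad$, $bd$ is an edge, then $vb$ and $vc$ can be swapped with five flips.
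\end{lemma}
\begin{proof}
Inside the pentagon $vabcd$, flip
\[
vb\to ac,\qquad vc\to ad,\qquad ac\to bd,\qquad ad\to vb,\qquad bd\to vc. \qedhere
\]
\end{proof}

A \emph{step} goes from a labelled edge to another labelled edge of the same face.

\begin{lemma}
\label{lem:routing}
Let $T$ be a triangulation in which any two labelled edges of a face can be swapped with at most $s$ flips, and any two labelled edges are at most $D$ steps apart. Then any labelling of $T$ can be transformed into any other with at most $2sDN$ flips.
\end{lemma}
\begin{proof}
Every permutation of the labels is a product of at most $N$ transpositions. To transpose the labels of two edges, join them by a shortest sequence of steps $e_0,e_1,\ldots,e_k$. Swap $e_{i-1}$ with $e_i$ for $i=1,\ldots,k$, and then again for $i=k-1,\ldots,1$. These fewer than $2D$ swaps exchange the labels of $e_0$ and $e_k$ and restore the rest.
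\end{proof}

Let $p_1,\ldots,p_n$ be the vertices of the polygon in counter-clockwise order. The \emph{balanced triangulation} $B_n$ is built recursively, starting from the side $p_1p_n$. On an edge $p_ip_j$ with $j-i\ge2$ we place the triangle with apex $p_{\lfloor(i+j)/2\rfloor}$, call its two new edges the \emph{children} of $p_ip_j$, and continue with both (see Figure~\ref{fig:balanced}). Passing to a child halves $j-i$, up to rounding. Hence every edge is at most $h=\lceil\log_2 n\rceil$ generations below $p_1p_n$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.6]
\foreach \i in {1,...,9}{
  \coordinate (p\i) at ({40*\i-110}:1);
  \fill (p\i) circle (0.025);
  \node at ({40*\i-110}:1.2) {$p_{\i}$};
}
\draw (p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p7)--(p8)--(p9)--cycle;
\draw[thick] (p1)--(p5)--(p9) (p1)--(p3)--(p5)--(p7)--(p9);
\end{tikzpicture}
\caption{The balanced triangulation $B_9$.}
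\label{fig:balanced}
\end{figure}

\begin{theorem}
\label{thm:convex-ub}
Any two edge-labelled triangulations of a convex $n$-gon are $O(n\log n)$ flips apart.
\end{theorem}
\begin{proof}
If $p_1$ is not adjacent to every other vertex, then some face at $p_1$ has a diagonal opposite $p_1$, and flipping it raises the degree of $p_1$. So, disregarding labels, every triangulation is within $n$ flips of the fan at $p_1$, and therefore within $2n$ flips of $B_n$. As flips can be undone, it remains to connect two labellings of $B_n$.

Two diagonals of a face are the inner edges of a convex pentagon, so Lemma~\ref{lem:pentagon} swaps them. From any diagonal, fewer than $h$ steps from child to parent lead to a child of $p_1p_n$, and the two children of $p_1p_n$ share a face. Thus Lemma~\ref{lem:routing} applies with $s=5$ and $D=2h$.
\end{proof}

\subsection{Lower bound}

The next lemma also holds in both settings.

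\begin{lemma}
\label{lem:count}
At most $2^{N+5m}$ edge-labelled triangulations lie within $m$ flips of a given one.
\end{lemma}
\begin{proof}
Record each face as the cyclic \emph{triple} of its labels in counter-clockwise order, using fixed extra names for the sides of the polygon if there is one. The triples determine the edge-labelled triangulation, since we can glue the faces back together along equal labels. Each label occurs exactly twice, and flipping the label $e$ consumes the two triples that contain it and produces two new ones:
\begin{equation}
\label{eq:rule}
(e,a,b),\ (e,c,d)\quad\longmapsto\quad(e,b,c),\ (e,d,a).
\end{equation}
We regard each produced triple as a new object, even if it equals an earlier one.

Fix a sequence of at most $m$ flips from the given triangulation. Put the initial triples in \emph{round} $0$. If the two triples that a flip consumes are in rounds $i$ and $j$, put that flip and the triples it produces in round $1+\max(i,j)$. Now apply the rewritings~\eqref{eq:rule} round by round, instead of in their original order. (This is an operation on triples only, so we do not care whether the intermediate graphs are simple.) No triple is consumed twice, and each is produced in an earlier round than the one in which it is consumed. So all flips of a round find their triples present, and we finish with the same triples as before, namely those that are never consumed. Since~\eqref{eq:rule} keeps every label occurring exactly twice, the label of a flip identifies the triples it consumes. The outcome is therefore determined by $S_1,S_2,\ldots$, where $S_r$ is the set of labels flipped in round $r$.

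Let $A_1$ be the set of all labels and, for $r\ge1$, let $A_{r+1}$ be the set of labels in the triples produced in round $r$. A flip of round $r+1$ consumes a triple of round $r$, so $S_{r+1}\subseteq A_{r+1}$. By~\eqref{eq:rule}, $|A_{r+1}|\le5|S_r|$. For $r=1,2,\ldots$, write one bit for each label of $A_r$, in increasing order, saying whether it belongs to $S_r$. This takes at most
\[
N+5\sum_r|S_r|\ \le\ N+5m
\]
bits, and we pad with zeros to exactly this length. The string determines the outcome: knowing $A_r$, we read off $S_r$, apply these rewritings, and so learn $A_{r+1}$, stopping when it is empty.
\end{proof}

\begin{theorem}
\label{thm:convex-lb}
Some two edge-labelled triangulations of a convex $n$-gon are $\Omega(n\log n)$ flips apart.
\end{theorem}
\begin{proof}
A single triangulation already has $N!$ labellings, where $N=n-3$. By Lemma~\ref{lem:count}, the diameter $\delta$ satisfies $2^{N+5\delta}\ge N!$, so $\delta\ge\frac15n\log_2n-O(n)$.
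\end{proof}

\section{Combinatorial triangulations}
\label{sec:comb}

In this section we assume that $n\ge6$. Some such restriction is necessary, as $K_4$ has no flippable edge. The one new obstacle to the upper bound is that an edge outside a pentagon can block a flip inside it. We simply flip such edges away first. The \emph{apexes} of an edge are the third vertices of its two faces.

\begin{lemma}
\label{lem:swap}
In a combinatorial triangulation with $n\ge6$ vertices, any two edges of a face can be swapped with at most $33$ flips.
\end{lemma}
\begin{proof}
Let the edges be $vb$ and $vc$, and suppose first that $\deg v\ge4$. Then there are faces $vab$, $vbc$, $vcd$ on five distinct vertices, forming a pentagon $P$. Call those of $ac$, $ad$, $bd$ that are present \emph{chords}. We claim that if there is a chord, then one flip outside $P$ lowers the number of chords.

The chords cut the disc outside $P$ into regions. As $n\ge6$, some region $R$ has a vertex in its interior. Take a chord $g$ on the boundary of $R$, and let $x$ and $y$ be its apexes, with $x$ on the side of $R$. If $x$ were a vertex of $P$, then the face spanned by $g$ and $x$ would be bounded by chords and sides of $P$, and would be all of $R$. So $x$ is interior to $R$, and its neighbours lie in $R$ or on its boundary. But $y$ lies on the other side of $g$ in the disc, and is not an end of $g$. Hence $xy$ is not an edge, and we can flip $g$ to $xy$, which is not a chord. This proves the claim.

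Remove all chords with at most three flips, apply Lemma~\ref{lem:pentagon}, and undo the removals in reverse order. This swaps $vb$ and $vc$ with at most $11$ flips.

If $\deg v=3$, then $b$ and $c$ have degree at least $4$, because only $K_4$ has adjacent vertices of degree $3$. Using the first case, swap $vb$ with $bc$, then $bc$ with $vc$, and then $vb$ with $bc$ again.
\end{proof}

A vertex is \emph{dominant} if it is adjacent to all others. The following fact concerns unlabelled triangulations and is not new.

\begin{lemma}[Komuro~\cite{Komuro}]
\label{lem:dominant}
At most $4n$ flips give a combinatorial triangulation a dominant vertex.
\end{lemma}
\begin{proof}
Note that an edge is flippable if it lies on a $3$-cycle that avoids both its apexes, since the cycle separates them. Fix an edge $zw$ and let $\Phi=3\deg z+\deg w$, so that $0<\Phi<4n$. It suffices to raise $\Phi$ by at least one per flip, keeping $zw$, for as long as $z$ is not dominant.

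Let $z,y_1,\ldots,y_k$ be the neighbours of $w$ in cyclic order. If every $zy_iy_{i+1}$ were a face, then these faces and those at $w$ would cover the sphere, and $z$ would be dominant. Take the least $i$ for which $zy_iy_{i+1}$ is not a face; then $zy_i$ is an edge. If $zy_{i+1}$ is also an edge, then the cycle $zy_iy_{i+1}$ shows that we can flip $y_iy_{i+1}$, which raises $\deg w$ and hence $\Phi$ by one. Otherwise, if $i=1$, flip $wy_1\to zy_2$. If $i>1$, flip $wy_i\to y_{i-1}y_{i+1}$, as the cycle $zwy_i$ permits, and then flip $y_{i-1}y_i\to zy_{i+1}$. In both of these cases $z$ gains a neighbour and $w$ loses one, so $\Phi$ rises by two.
\end{proof}

\begin{theorem}
\label{thm:comb-ub}
Any two edge-labelled combinatorial triangulations with $n\ge6$ vertices are $O(n\log n)$ flips apart.
\end{theorem}
\begin{proof}
In each of the two triangulations, make a vertex $z$ dominant by Lemma~\ref{lem:dominant}. The other vertices then span a triangulated $(n-1)$-gon. All edges outside it are incident to $z$, so none can block a flip inside it, and at most $2n$ further flips turn it into $B_{n-1}$. It remains to connect two labellings of the resulting triangulation.

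The sides of the polygon now carry labels, so every edge of $B_{n-1}$ is within $h$ steps of $p_1p_{n-1}$. Every edge at $z$ is one step from a side. By Lemma~\ref{lem:swap}, we can apply Lemma~\ref{lem:routing} with $s=33$ and $D=2h+2$.
\end{proof}

\subsection{Lower bound}

Here we only have to allow for symmetries.

\begin{theorem}
\label{thm:comb-lb}
Some two edge-labelled combinatorial triangulations with $n$ vertices are $\Omega(n\log n)$ flips apart.
\end{theorem}
\begin{proof}
An automorphism of a triangulation is determined by the image of one directed edge and by whether it reverses the orientation. So there are at most $4N$ automorphisms, where $N=3n-6$, and a single triangulation has at least $N!/(4N)$ inequivalent labellings. By Lemma~\ref{lem:count}, the diameter $\delta$ satisfies $2^{N+5\delta}\ge(N-1)!/4$, so $\delta\ge\frac35n\log_2n-O(n)$.
\end{proof}

\section{Conclusions}

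We have derived the $\Theta(n\log n)$ bounds of~\cite{BLPV}, in both settings, from local swaps in a balanced triangulation and one counting lemma. We made no attempt to optimize constants, and for convex polygons the quicksort argument gives a smaller one in the upper bound. Our proof does not cover the further results of~\cite{BLPV} on non-convex polygons and simultaneous flips. For the latter, a balanced triangulation seems to be the wrong choice, since a linear number of labels may have to pass through its central face.

\begin{thebibliography}{99}

\bibitem{AHOS}
G.~Araujo-Pardo, I.~Hubard, D.~Oliveros, and E.~Schulte.
Colorful associahedra and cyclohedra.
\emph{J. Combin. Theory Ser. A}, 129:122--141, 2015.

\bibitem{BLPV}
P.~Bose, A.~Lubiw, V.~Pathak, and S.~Verdonschot.
Flipping edge-labelled triangulations.
\emph{Comput. Geom.}, 68:309--326, 2018. arXiv:1310.1166.

\bibitem{BV}
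P.~Bose and S.~Verdonschot.
A history of flips in combinatorial triangulations.
arXiv:1206.0303, 2012.

\bibitem{CF}
P.~Cartier and D.~Foata.
\emph{Probl\`emes combinatoires de commutation et r\'earrangements}.
Lecture Notes in Mathematics 85. Springer, 1969.

\bibitem{ECG}
J.~Espinas, R.~Chaine, and P.-M. Gandoin.
Practical reduction of edge flip sequences in two-dimensional triangulations.
arXiv:1310.2586, 2013.

\bibitem{KSX}
I.~Kanj, E.~Sedgwick, and G.~Xia.
Computing the flip distance between triangulations.
\emph{Discrete Comput. Geom.}, 58:313--344, 2017. arXiv:1407.1525.

\bibitem{Komuro}
H.~Komuro.
The diagonal flips of triangulations on the sphere.
\emph{Yokohama Math. J.}, 44:115--122, 1997.

\bibitem{LMW}
A.~Lubiw, Z.~Mas\'arov\'a, and U.~Wagner.
A proof of the orbit conjecture for flipping edge-labelled triangulations.
\emph{Discrete Comput. Geom.}, 61:880--898, 2019. arXiv:1710.02741.

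\bibitem{MNO}
R.~Mori, A.~Nakamoto, and K.~Ota.
Diagonal flips in Hamiltonian triangulations on the sphere.
\emph{Graphs Combin.}, 19:413--418, 2003.

\bibitem{RT}
K.~Rafi and J.~Tao.
Uniform growth rate.
arXiv:1407.6701, 2014.

\bibitem{STT88}
D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
\emph{J. Amer. Math. Soc.}, 1:647--681, 1988.

\bibitem{STT92}
D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston.
Short encodings of evolving structures.
\emph{SIAM J. Discrete Math.}, 5:428--450, 1992.

\bibitem{Yamanaka}
K.~Yamanaka, E.~D. Demaine, T.~Ito, J.~Kawahara, M.~Kiyomi, Y.~Okamoto, T.~Saitoh, A.~Suzuki, K.~Uchizawa, and T.~Uno.
Swapping labeled tokens on graphs.
\emph{Theoret. Comput. Sci.}, 586:81--94, 2015.

\end{thebibliography}

\end{document}
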